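\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{{\mathcal O}}
\newcommand{\p}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{As}{Assumption}
\numberwithin{equation}{section}

\title[Braak's conjecture above and below the crossing level]
{Braak's conjecture above and below the crossing level\\ of the quantum Rabi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The quantum Rabi model is a system of two Schr\"odinger operators with crossing parabolic potentials and a constant interaction $\Delta$. Braak conjectured that, in each parity class, an interval between consecutive integers contains at most two shifted eigenvalues, that two adjacent intervals never both contain two, and that they are never both empty. We prove the third assertion for all parameters, and the first two above the crossing level for every $\Delta$. Below that level the first two are false. We compute the number of eigenvalues in every interval up to an absolute constant; its maximum is $\frac1{2\pi}\log\Delta+\ord(1)$ for $\Delta\ge1$. The proofs rest on an exact counting formula, obtained from a connection problem that is solved by successive approximation.
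\end{abstract}

\maketitle

\section{Introduction}

This article is about the position of the eigenvalues of the operator
\begin{equation}\label{P}
P:=\begin{pmatrix}P_1&\Delta\\ \Delta&P_2\end{pmatrix}
\end{equation}
in $L^2(\R;\C^2)$, where $\Delta$ is a constant and
\[
P_j:=\tfrac12D_x^2+V_j(x),\qquad
V_1(x):=\tfrac12(x+\sqrt2g)^2-\tfrac12,\qquad V_2(x):=V_1(-x),\qquad D_x:=-i\frac d{dx}.
\]
With $a=(x+iD_x)/\sqrt2$, one has $P_1=(a^*+g)(a+g)$ and $P_2=(a^*-g)(a-g)$. After a constant rotation of $\C^2$, the operator $P-g^2$ is therefore the quantum Rabi Hamiltonian $a^*a+g\sigma_x(a+a^*)+\Delta\sigma_z$, the basic model of a two-level atom coupled to one mode of light. The potentials $V_1$ and $V_2$ cross at $x=0$, at the \emph{crossing level} $g^2-\frac12$.

A reflection symmetry splits $P$ into two parts $P^+$ and $P^-$. For $\Delta=0$, both have the spectrum $\N=\{0,1,2,\dots\}$. In his solution of the model, Braak \cite{Br} conjectured that these integers continue to organize the spectrum for all $g$ and $\Delta$. Each interval between consecutive elements of $\N$ should contain $0$, $1$ or $2$ eigenvalues of $P^\pm$. An interval with two eigenvalues should never be adjacent to another such interval, and an empty interval should never be adjacent to an empty one.

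For $|\Delta|<1$ this follows from the min-max principle. For fixed $g$ and $\Delta$, the distance from the $k$-th eigenvalue of $P^\pm$ to $k$ tends to zero \cite{Ya}, which gives the conjecture beyond a threshold depending on both parameters. Boutet de Monvel and Zielinski \cite{BZ} found the oscillating next term. From it, Rudnick \cite{Ru} derived the exact pattern of eigenvalues, and with it the conjecture, on a set of intervals of density one. The parameters for which an integer is itself an eigenvalue are studied in \cite{Ju,Ku,MPS,KRW}. To our knowledge, the conjecture as stated has been neither proved nor refuted.

We settle it in Theorem~\ref{main}. The assertion on empty intervals is always true. The other two are true above the crossing level, whatever the size of $\Delta$, and they are true for all intervals when $g^2\le\frac32$. They are false in general: for $g^2=\Delta\to\infty$, the interval $(0,1)$ contains $\frac1{2\pi}\log\Delta+\ord(1)$ eigenvalues of each parity. This is the largest possible number, by a formula that holds for all $g$, $\Delta$ and all intervals with a bounded error.

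The mechanism behind the failure is known in physics. When $2g^2>\Delta$, the lower eigenvalue of the matrix potential has a local maximum of height $g^2-\Delta-\frac12$. Puebla, Hwang and Plenio \cite{PHP} found that the semiclassical density of states diverges logarithmically at that energy. To decide the conjecture, one has to count the eigenvalues rigorously in intervals of length one.

One step of our proof, the construction of an exact solution, follows the treatment of a crossing level by Assal, Fujii\'e and Higuchi \cite{AFH}, which builds on \cite{FMW}. Having no normal form at their disposal, they obtain exact solutions of the coupled system as convergent series of iterated integrals in the interaction. They then read off the connection coefficients from the Cauchy data at the origin. Their interaction is small, and ours is not. We work in the Bargmann variable, at an integer energy $n$. There the system becomes a Dirac system on a bounded interval with $\Delta$ as spectral parameter, and the series converges for every $\Delta$. Matching at the origin of the Bargmann plane is also how the $G$-function is defined in \cite{Br}. The new point is that the zeros of the connection coefficient \emph{count} the eigenvalues of $P^\pm$ below $n$ exactly (Theorem~\ref{count}). The crossing level then reappears as the energy below which the potential of the Dirac system changes sign.

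The plan is the following. Section~\ref{sec:res} contains the statements, and Section~\ref{sec:count} the proof of the counting formula. Section~\ref{sec:true} proves the true parts of the conjecture, and Section~\ref{sec:asy} the uniform asymptotics. An elliptic integral is estimated in Appendix~\ref{app:ell}, and the gaps in the spectrum of $P$ are bounded in Appendix~\ref{app:gap}.

\section{Assumptions and results}\label{sec:res}

Changing the signs of $g$ and $\Delta$ at most exchanges the two parities, so we work under the following condition.

\begin{As}\label{A1}
One has $g>0$ and $\Delta>0$. We write $t:=g^2$.
\end{As}

Let $\Pi u(x):=u(-x)$. The subspaces $\{(u,\pm\Pi u)\}$ reduce $P$, and its restrictions to them are
\[
P^\pm:=P_1\pm\Delta\Pi\quad\text{in }L^2(\R).
\]
These operators have compact resolvent, and their eigenvalues depend continuously on $(g,\Delta)\in\R^2$. In the Hermite basis they are Jacobi matrices with non-zero off-diagonal entries, so their eigenvalues are simple. For $n\in\N$ we set
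\[
N^\pm(n):=\#\big(\operatorname{spec}P^\pm\cap(-\infty,n)\big),\qquad
\nu^\pm(n):=\#\big(\operatorname{spec}P^\pm\cap(n,n+1)\big),
\]
and $N:=N^++N^-$. Braak's conjecture says that, for each sign and each $n\in\N$,
\begin{itemize}
\item[(B1)] $\nu^\pm(n)\le2$;
\item[(B2)] $\nu^\pm(n)$ and $\nu^\pm(n+1)$ are not both $\ge2$;
\item[(B3)] $P^\pm$ has an eigenvalue in $[n,n+2]$.
\end{itemize}
The choice of open or closed intervals matters only when an integer is an eigenvalue. With our choice, such an eigenvalue is neither counted twice in (B2) nor lost in (B3). The counterexamples below violate the conjecture under any convention.

Throughout, $C$ and the constants implied by $\ord(\cdot)$ are absolute, except in expansions at an endpoint of an interval. We write $\log^+y:=\max(\log y,0)$.

\begin{theorem}\label{main}
Under Assumption~\ref{A1}, the following holds for both signs and every $n\in\N$.
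\begin{itemize}
\item[(a)] {\rm(B3)} is true.
\item[(b)] {\rm(B1)} and {\rm(B2)} are true if $n\ge g^2-\frac12$, and also if $g^2\le\frac32$.
\item[(c)] Uniformly in $g$, $\Delta$ and $n$,
\begin{equation}\label{formula}
\nu^\pm(n)=\frac1{2\pi}\sqrt{\frac{\Delta}{\Delta+2n}}\;\log^+\frac{\Delta}{1+|n+\Delta-g^2|}+\ord(1).
\end{equation}
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For $\Delta\ge1$ and $g\ge1$ respectively,
\[
\max_{g,n}\nu^\pm(n)=\frac1{2\pi}\log\Delta+\ord(1),\qquad
\max_{\Delta,n}\nu^\pm(n)=\frac1{\pi}\log g+\ord(1).
\]
Moreover, for every $K$ there is $\eta>0$ such that, if $g^2=\Delta$ is large enough, then $\nu^\pm(n)\ge K$ for all $n\le\eta\Delta$. In particular, {\rm(B1)} and {\rm(B2)} are false.
\end{corollary}

Indeed, the lower bounds and the last statement follow by setting $g^2=\Delta$ in \eqref{formula}. For the upper bounds, the logarithm in \eqref{formula} is at most $\log^+\Delta$, and it is at most $\log2$ when $\Delta\ge2g^2$.

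\begin{remark}
We have not evaluated the constant in \eqref{formula}, and we do not determine the smallest $g$ or $\Delta$ for which a counterexample exists. The slow growth in Corollary~\ref{cor} suggests that these values are large.
\end{remark}

Theorem~\ref{main} will be deduced from an exact formula for $N^\pm(n)$. For $\kappa>0$, consider the system
\begin{equation}\label{dirac}
\chi_1'=W\chi_1-\Delta\chi_2,\qquad \chi_2'=-W\chi_2+\Delta\chi_1,\qquad
W(\theta)=W_\kappa(\theta):=\frac{\kappa}{\sin\theta}-t\sin\theta,
\end{equation}
on $0<\theta<\pi$. It is a case of the Chandrasekhar--Page angular equation (see \cite{BSW}). We take $\kappa=n+\frac12$, so that $W\ge0$ exactly when $n$ is at or above the crossing level. Up to a factor, \eqref{dirac} has a unique non-trivial solution $\chi$ that tends to $0$ as $\theta\to0$.

\begin{theorem}\label{count}
Fix $g>0$ and $n\in\N$. The values $\Delta>0$ for which $\chi_1(\frac\pi2)=\pm\chi_2(\frac\pi2)$ form a sequence $\mu_0(n)<\mu_1(n)<\cdots$ with
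\begin{equation}\label{lip}
|\mu_k(n)-(n+1+k)|\le t.
\end{equation}
The values $\Delta>0$ for which $n\in\operatorname{spec}P$ consist of the $\mu_k(n)$ and at most $n$ further points. For any other $\Delta>0$, one has
\begin{equation}\label{total}
N(n)=2n+1+M(n),\qquad M(n):=\#\{k\ge0;\ \mu_k(n)<\Delta\}.
\end{equation}
More precisely:
\begin{itemize}
\item[(i)] if $M(n)=0$, then $\{N^+(n),N^-(n)\}=\{n,n+1\}$;
\item[(ii)] if $\Delta>n-t$, in particular if $M(n)\ge1$, then $N^+(n)=\lfloor N(n)/2\rfloor$ and $N^-(n)=\lceil N(n)/2\rceil$.
\end{itemize}
\end{theorem}

\section{Proof of the counting formula}\label{sec:count}

We fix $n\in\N$ and $\kappa=n+\frac12$, and we allow $t=0$ in this section.

We begin with the exact solution. Let $\Omega(\theta):=\kappa\log\tan\frac\theta2+t\cos\theta$, so that $\Omega'=W$ and $\Omega(\pi-\theta)=-\Omega(\theta)$. Define
\[
\mathcal Ku(\theta):=\int_0^\theta\!\!\int_0^ye^{2\Omega(y')-2\Omega(y)}u(y')\,dy'\,dy .
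\]
The exponential is bounded by $e^{4|t|}$ for $y'\le y$, hence $|\mathcal K^j1|\le(e^{4|t|}\theta^2)^j/(2j)!$. Therefore
\[
f:=\sum_{j\ge0}(-\Delta^2\mathcal K)^j1,\qquad
\varrho(\theta):=\Delta\int_0^\theta e^{2\Omega(y)-2\Omega(\theta)}f(y)\,dy
\]
are bounded on $(0,\pi)$ and entire in $(t,\Delta)$. The function $f$ is continuous on $[0,\pi]$ with $f(0)=1$. The function $\varrho$ tends to $0$ at both endpoints (at $\pi$ by dominated convergence). Since $f'=-\Delta\varrho$ and $\varrho'=\Delta f-2W\varrho$, the vector
\[
\chi=(\chi_1,\chi_2):=e^{\Omega}(f,\varrho)
\]
solves \eqref{dirac}, and it is $\ord(\theta^\kappa)$ at $\theta=0$. The Wronskian of two solutions of \eqref{dirac} is constant, so every solution tending to $0$ at $\theta=0$ is a multiple of $\chi$.

The reflected vector $(\chi_2(\pi-\theta),\chi_1(\pi-\theta))$ is also a solution. Its Wronskian with $\chi$ is $f(\theta)f(\pi-\theta)-\varrho(\theta)\varrho(\pi-\theta)$. Evaluating it at $\theta=\pi$ and at $\theta=\frac\pi2$ gives the connection formula
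\begin{equation}\label{conn}
f(\pi)=\chi_1(\tfrac\pi2)^2-\chi_2(\tfrac\pi2)^2 .
\end{equation}

For real parameters, write $\chi=r(\cos\phi,\sin\phi)$ with $r>0$ and $\phi(0^+)=0$. Then
\begin{equation}\label{pruefer}
\phi'=\Delta-W\sin2\phi .
\end{equation}
We set $\Theta=\Theta(\Delta,t):=\phi(\frac\pi2)$. By \eqref{conn}, $f(\pi)=r(\frac\pi2)^2\cos2\Theta$.

\begin{lemma}\label{lem:mu}
For $t\ge0$ and $k\in\N$, the equation $\Theta=\frac\pi4+\frac{k\pi}2$ has a unique root $\Delta=\mu_k$. It is positive, continuous in $t$, increasing in $k$, and satisfies \eqref{lip}. These are all the positive zeros of $\cos2\Theta$, and $M(n)=\frac2\pi\Theta+\ord(1)$.
\end{lemma}

\begin{proof}
Let a dot denote $\p_\Delta$ or $\p_t$. From \eqref{dirac},
\[
(r^2\dot\phi)'=(\chi_1\dot\chi_2-\chi_2\dot\chi_1)'=\dot\Delta\,r^2-2\dot W\chi_1\chi_2 ,
\]
and $r^2\dot\phi\to0$ as $\theta\to0$. Since $|\p_tW|\le1$, integration over $(0,\frac\pi2)$ gives $\p_\Delta\Theta>0$ and $|\p_t\Theta|\le\p_\Delta\Theta$. Hence
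\begin{equation}\label{sandwich}
\Theta(\Delta-t,0)\le\Theta(\Delta,t)\le\Theta(\Delta+t,0).
\end{equation}
Also $\Theta(0,t)=0$, because $\chi_2=0$ when $\Delta=0$.

For $t=0$, the function $f$ is the bounded solution of $f''+\frac{2\kappa}{\sin\theta}f'+\Delta^2f=0$ with $f(0)=1$. Thus $f={}_2F_1(-\Delta,\Delta;n+1;\sin^2\frac\theta2)$, and Gauss's summation formula gives
\[
f(\pi)=\frac{\Gamma(n+1)^2}{\Gamma(n+1+\Delta)\,\Gamma(n+1-\Delta)} .
\]
The positive zeros of this expression are $n+1+k$, $k\in\N$. By monotonicity, $\Theta(n+1+k,0)=\frac\pi4+\frac{k\pi}2$. All assertions now follow from \eqref{sandwich} and $\p_\Delta\Theta>0$.
\end{proof}

We next relate \eqref{dirac} to $P$. In the Bargmann representation, states are entire functions of $z$, with $a^*=z$, $a=\p_z$ and $\Pi u(z)=u(-z)$. The functions
\[
e_m(z):=\frac{e^{-t/2}}{\sqrt{m!}}\,e^{-gz}(z+g)^m\qquad(m\in\N)
\]
form an orthonormal basis with $P_1e_m=me_m$. In this basis $P_2$ is tridiagonal, with diagonal entries $m+4t$ and with the entry $-2g\sqrt m$ between $e_{m-1}$ and $e_m$ (the use of this basis goes back to Schweber \cite{Sc}).

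For $n\ge1$, let $X$ and $Y$ be the compressions of $n-P_1$ and $n-P_2$ to $\operatorname{span}(e_0,\dots,e_{n-1})$. The matrix $X$ is diagonal and positive. We set
\[
T:=X^{1/2}YX^{1/2}.
\]
For $n=0$, statements about $T$ are void. The following alternative is the known distinction between Juddian and non-Juddian exceptional eigenvalues \cite{Ju,MPS,KRW}, in the form that we need.

\begin{lemma}\label{lem:alt}
Let $g,\Delta>0$. If $n\in\operatorname{spec}P$, then $\Delta^2\in\operatorname{spec}T$ or $\Delta=\mu_k$ for some $k$.
\end{lemma}

\begin{proof}
Take an eigenvector $(w_1,w_2)$ with $w_2=\pm\Pi w_1$, and expand $w_1=\sum\alpha_me_m$, $w_2=\sum\beta_me_m$. The first row of the equation gives $(n-m)\alpha_m=\Delta\beta_m$; in particular $\beta_n=0$. Let $\beta:=(\beta_0,\dots,\beta_{n-1})$. As $P_2$ is tridiagonal and $\beta_n=0$, the components $m<n$ of the second row give $Y\beta=\Delta^2X^{-1}\beta$. If $\beta\ne0$, then $\Delta^2\in\operatorname{spec}T$.

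Suppose that $\beta=0$. Then $w_1$ vanishes to order at least $n$ at $z=-g$, and $w_2$ to order at least $n+1$. The eigenvalue equation reads
\[
(z+g)(\p_z+g)w_1+\Delta w_2=nw_1,\qquad (z-g)(\p_z-g)w_2+\Delta w_1=nw_2 .
\]
On the segment $z=-g\cos\theta$, $0<\theta<\pi$, it becomes
\[
\frac{dw_1}{d\theta}=-t\sin\theta\,w_1+\cot\tfrac\theta2\,(nw_1-\Delta w_2),\qquad
\frac{dw_2}{d\theta}=t\sin\theta\,w_2-\tan\tfrac\theta2\,(nw_2-\Delta w_1).
\]
The substitution
\[
w_1=(\sin\theta)^n(\tan\tfrac\theta2)^{-1/2}\,\widetilde\chi_1,\qquad
w_2=(\sin\theta)^n(\tan\tfrac\theta2)^{1/2}\,\widetilde\chi_2
\]
turns this into \eqref{dirac} for $\widetilde\chi$. Since $z+g\sim g\theta^2/2$, we have $\widetilde\chi=\ord(\theta^\kappa)$ at $\theta=0$. So $\widetilde\chi$ is a non-zero multiple of $\chi$. At $z=0$, that is at $\theta=\frac\pi2$, one has $w_2=\pm w_1$. Hence $\cos2\Theta=0$.
\end{proof}

\begin{lemma}\label{lem:T}
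The eigenvalues $\tau_1(t)<\dots<\tau_n(t)$ of $T$ are simple and continuous in $t\ge0$, and $\tau_j(0)=j^2$. One has $\tau_n(t)\le(n-t)^2$ for $t<n$. For each $j$ there is $t_j\in(0,n)$ such that $\tau_j(t)>0$ if and only if $t<t_j$.
\end{lemma}

\begin{proof}
For $t=0$ we have $T=X^2$. For $t>0$, $T$ is a Jacobi matrix with non-zero off-diagonal entries. This gives the first assertion.

From $P_1+P_2=2a^*a+2t\ge2t$ we get $Y\le2(n-t)-X$, and therefore
\[
T\le2(n-t)X-X^2\le(n-t)^2 .
\]
The first inequality also shows that $T<0$ for $t\ge n$. Thus every $\tau_j$ has a zero in $(0,n)$, and by simplicity different $\tau_j$ have no common zero. These zeros are roots of $\det Y$, which is a polynomial of degree $n$ in $t$. So each $\tau_j$ vanishes exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Define continuous functions of $t\ge0$ by
\[
d_0:=0,\qquad d_j:=\sqrt{\max(\tau_j,0)}\quad(1\le j\le n),\qquad d_{n+1+k}:=\mu_k\quad(k\in\N).
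\]
They satisfy $d_j(0)=j$. By Lemmas~\ref{lem:mu} and \ref{lem:T},
\begin{equation}\label{order}
d_0\le d_1\le\dots\le d_n\le\max(n-t,0)<d_{n+1}<d_{n+2}<\cdots .
\end{equation}
The set of $t\ge0$ with $d_j(t)<d_{j+1}(t)$ is $[0,t_{j+1})$ if $j<n$, and $[0,\infty)$ if $j\ge n$. Consequently
\[
U_j:=\{(t,\Delta);\ t\ge0,\ d_j(t)<\Delta<d_{j+1}(t)\}
\]
is connected and contains $\{0\}\times(j,j+1)$.

For $t=0$, the eigenvalues of $P^\pm$ are $m\pm(-1)^m\Delta$, $m\in\N$. Together with Lemma~\ref{lem:alt}, this shows that $n\notin\operatorname{spec}P$ on $U_j$. So $N^\pm(n)$ is constant on $U_j$, and we can compute it at $t=0$:
\begin{align*}
N^+(n)&=\#\{m\text{ even};\ 0\le m<n-j\}+\#\{m\text{ odd};\ 0\le m\le n+j\},\\
N^-(n)&=\#\{m\text{ odd};\ 0\le m<n-j\}+\#\{m\text{ even};\ 0\le m\le n+j\}.
\end{align*}
If $j\le n$, then $M(n)=0$ and $N(n)=2n+1$. Moreover $N^+(n)$ equals $n$ or $n+1$ according as $n-j$ is even or odd. This proves (i).

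If $\Delta>n-t$, then $j\ge n$ by \eqref{order}, and $M(n)=j-n$. The first set in each line is empty, so $N(n)=n+j+1=2n+1+M(n)$ and (ii) holds.

Finally, the pair $(N^+(n),N^-(n))$ takes different values on $U_{j-1}$ and $U_j$. Hence $n\in\operatorname{spec}P$ whenever $\Delta=d_j(t)>0$.
\end{proof}

\section{The range in which the conjecture holds}\label{sec:true}

We prove parts (a) and (b) of Theorem~\ref{main}. For fixed $g$ and $n$, the failure of (B1), (B2) or (B3) is an open condition on $\Delta$. By Theorem~\ref{count}, we may therefore assume that none of $n$, $n+1$, $n+2$ is an eigenvalue of $P$. We use repeatedly that $N^\pm(n)\ge n$, which follows from (i) and (ii).

\begin{proof}[Proof of Theorem~\ref{main} (a)]
We must show that $N^\pm(n+2)>N^\pm(n)$. If $M(n)\le1$, then
\[
N^\pm(n)\le n+1<n+2\le N^\pm(n+2).
\]
If $M(n)\ge2$, then $\Delta>\mu_1(n)\ge n+2-t$ by \eqref{lip}, so (ii) applies at both $n$ and $n+2$. The operator $P$ has an eigenvalue below $n$ by \eqref{total}, and its consecutive eigenvalues differ by at most $1$ by Lemma~\ref{lem:gap}. Hence $N(n+2)\ge N(n)+2$, and (ii) gives $N^\pm(n+2)\ge N^\pm(n)+1$.
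\end{proof}

For part (b) we compare the systems \eqref{dirac} for consecutive values of $n$.

\begin{lemma}\label{lem:sturm}
Suppose that $n,n+1\notin\operatorname{spec}P$. If $n\ge t-\frac12$, then $M(n+1)\le M(n)$.
\end{lemma}

\begin{proof}
We first show that $\chi_1$ has exactly $M:=M(n)$ zeros in $(0,\pi)$. The function $\widetilde\phi(\theta):=\frac\pi2-\phi(\pi-\theta)$ solves \eqref{pruefer}, and so do its translates by multiples of $\pi$. At $\theta=\frac\pi2$, we have
\[
\phi-\widetilde\phi=2\Theta-\tfrac\pi2\in\big((M-1)\pi,M\pi\big).
\]
By uniqueness, $\phi-\widetilde\phi$ stays in this interval on all of $(0,\pi)$. As $\theta\to\pi$, we have $\widetilde\phi\to\frac\pi2$, and $\tan\phi=\varrho/f\to0$ because $f(\pi)\ne0$. Thus $\phi\to M\pi$. By \eqref{pruefer}, $\phi$ crosses the levels $\frac\pi2+\pi\Z$ only upwards, which proves the claim.

Next, \eqref{dirac} implies $-\chi_1''+Q_\kappa\chi_1=\Delta^2\chi_1$ with $Q_\kappa:=W_\kappa^2+W_\kappa'$. Since $\kappa\ge t$,
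\[
Q_{\kappa+1}-Q_\kappa=\frac{2\kappa+1-\cos\theta}{\sin^2\theta}-2t>2\kappa-2t\ge0 .
\]
Let $\chi_1^*$ be the function $\chi_1$ for the parameter $\kappa+1$. The Wronskian of $\chi_1$ and $\chi_1^*$ is $\ord(\theta^{2\kappa})$ at $\theta=0$. By Sturm's comparison argument, $\chi_1$ has a zero between $0$ and the first zero of $\chi_1^*$, and between any two consecutive zeros of $\chi_1^*$. Hence $M(n)\ge M(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (b)]
Let $i\in\{1,2\}$. Under either hypothesis,
\begin{equation}\label{Mi}
M(n+i)\le M(n)+2 .
\end{equation}
For $n\ge t-\frac12$, this follows from Lemma~\ref{lem:sturm}. For $t\le\frac32$, it follows from \eqref{lip}, which gives
\[
\mu_{k+2}(n+i)\ge n+i+3+k-t\ge n+1+k+t\ge\mu_k(n).
\]

We claim that $N^\pm(n+i)-N^\pm(n)\le i+1$. If $M(n+i)=0$, this follows from $N^\pm(n+i)\le n+i+1$ and $N^\pm(n)\ge n$. Otherwise $\Delta>n+i+1-t$, so (ii) applies at both $n$ and $n+i$. By \eqref{total} and \eqref{Mi}, $N(n+i)-N(n)\le2i+2$, and the claim follows again. The case $i=1$ is (B1), and the case $i=2$ implies (B2).
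\end{proof}

\section{Asymptotics uniform in all parameters}\label{sec:asy}

We now prove part (c). Introduce the action
\[
S(\kappa):=\int_0^{\pi/2}\sqrt{\max(\Delta^2-W_\kappa(\theta)^2,0)}\,d\theta .
\]
The next estimate remains valid when a turning point of \eqref{dirac} approaches $\frac\pi2$ and merges with its mirror image.

\begin{proposition}\label{prop:weyl}
For all $t,\Delta>0$ and $\kappa=n+\frac12$, one has $|\Theta-S(\kappa)|\le C$.
\end{proposition}

\begin{proof}
On $(0,\frac\pi2]$, the function $W$ is convex and strictly decreasing from $+\infty$, with
\begin{equation}\label{Wprime}
-W'=\Big(t+\frac{\kappa}{\sin^2\theta}\Big)\cos\theta .
\end{equation}
Set $p_\pm:=\Delta\pm W$ and $\alpha:=\phi-\frac\pi4$. Then \eqref{pruefer} reads
\[
\alpha'=p_-\cos^2\alpha+p_+\sin^2\alpha .
\]
The set $\{\theta\in(0,\frac\pi2);\ |W|<\Delta\}$ is an interval $J=(\theta_1,\theta_2)$, possibly empty. Its complement consists of at most two intervals, inside which $p_+p_-<0$. On each of them, $\alpha$ can cross $\pi\Z$ in one direction only, and $\frac\pi2+\pi\Z$ in the opposite direction only. So $\alpha$ changes by at most $\pi$ there. It remains to show that its increment over $J$ is $S+\ord(1)$, where $S=S(\kappa)$.

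On $J$, let $\omega:=\sqrt{p_+p_-}$ and $s:=\int_{\theta_1}^\theta\omega\,d\theta\in(0,S)$. Define $\beta$ by $\tan\beta=\sqrt{p_+/p_-}\,\tan\alpha$, with $\beta$ in the same quadrant as $\alpha$, so that $|\beta-\alpha|<\frac\pi2$. Differentiation gives
\begin{equation}\label{beta}
\frac{d\beta}{ds}=1+\varepsilon\sin2\beta,\qquad \varepsilon:=\frac{\Delta W'}{2\omega^3}<0 .
\end{equation}
We claim that
\begin{equation}\label{eps}
|\varepsilon|\le\frac{2}{\min(s,S-s)} .
\end{equation}

Suppose that $W(\theta)\ge0$. Then $\omega$ increases on $(\theta_1,\theta)$, so $s\le\omega(\theta)(\theta-\theta_1)$. By convexity, $|W'(\theta)|(\theta-\theta_1)\le W(\theta_1)-W(\theta)=p_-(\theta)$. Hence $|\varepsilon|s\le\Delta/(2p_+)\le\frac12$.

Suppose that $W(\theta)<0$. Then $\omega$ decreases on $(\theta,\theta_2)$, so $S-s\le\omega(\theta)(\theta_2-\theta)$. Here $\kappa<t\sin^2\theta$, and \eqref{Wprime} gives $|W'(\theta)|\le2t\cos\theta$. By \eqref{Wprime} and the concavity of the cosine,
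\[
p_+(\theta)\ge W(\theta)-W(\theta_2)\ge t\int_\theta^{\theta_2}\cos y\,dy\ge\frac t2(\theta_2-\theta)\cos\theta\ge\frac14|W'(\theta)|(\theta_2-\theta).
\]
Hence $|\varepsilon|(S-s)\le2\Delta/p_-\le2$. This proves \eqref{eps}.

Consider first an $s$-interval of length at most $2$. By \eqref{beta}, $\beta$ crosses $\frac\pi2\Z$ only upwards. Also $d\beta/ds\le1$ where $\sin2\beta\ge0$, so each passage through an interval $(m\pi,m\pi+\frac\pi2)$ takes an $s$-length of at least $\frac\pi2$. The increment of $\beta$ is therefore $\ord(1)$. This settles the case $S\le2$, and the end pieces $(0,1)$ and $(S-1,S)$ when $S>2$.

On $[1,S-1]$, we substitute $1=d\beta/ds-\varepsilon\sin2\beta$ and obtain
\[
\int_1^{S-1}\Big(\frac{d\beta}{ds}-1\Big)ds=\int_1^{S-1}\varepsilon\sin2\beta\,ds
=-\frac12\int_1^{S-1}\varepsilon\,\frac{d}{ds}(\cos2\beta)\,ds-\int_1^{S-1}\varepsilon^2\sin^22\beta\,ds .
\]
The last integral is bounded by \eqref{eps}. The function $\varepsilon^2$ is rational in $\sin\theta$, of degree bounded by an absolute constant. So $\varepsilon$ has a bounded number of intervals of monotonicity. Since $|\varepsilon|\le2$ on $[1,S-1]$, its total variation there is $\ord(1)$. An integration by parts bounds the remaining integral.
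\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} (c)]
We may assume that $n,n+1\notin\operatorname{spec}P$. Indeed, a small change of $\Delta$ achieves this and modifies $\nu^\pm(n)$ by at most $2$. Theorem~\ref{count}, Lemma~\ref{lem:mu} and Proposition~\ref{prop:weyl} give
\[
N^\pm(n)=n+\frac1\pi S(n+\tfrac12)+\ord(1),
\]
and therefore
\begin{equation}\label{nuS}
\nu^\pm(n)=\frac1\pi\big(S(n+\tfrac32)-S(n+\tfrac12)\big)+\ord(1).
\end{equation}
Set
\[
\Lambda(\kappa):=\sqrt{\frac\Delta{\Delta+2\kappa}}\,\log^+\frac{\Delta}{|\kappa+\Delta-t|},\qquad
\Lambda_n:=\sqrt{\frac\Delta{\Delta+2n}}\,\log^+\frac{\Delta}{1+|n+\Delta-t|}.
\]
For $\kappa\in[n+\frac12,n+\frac32]$, the two square roots are at most $1$ and differ by at most $3/(2\Delta)$. The logarithm in $\Lambda_n$ is at most $\Delta$. The two logarithms differ by at most $\big|\log|\kappa+\Delta-t|-\log(1+|n+\Delta-t|)\big|$, whose integral over this interval is bounded. Thus
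\[
\int_{n+1/2}^{n+3/2}\Lambda(\kappa)\,d\kappa=\Lambda_n+\ord(1).
\]

If $n+\frac32\le t$, then \eqref{nuS} and Lemma~\ref{lem:ell} give $\nu^\pm(n)=\Lambda_n/2\pi+\ord(1)$, which is \eqref{formula}. If $n+\frac32>t$, they still give $0\le\nu^\pm(n)\le\Lambda_n/2\pi+C$. In this case $1+|n+\Delta-t|\ge\max(1,\Delta-\frac12)$, so $\Lambda_n\le\log\frac32$, and \eqref{formula} holds as well.
\end{proof}

\appendix

\section{The derivative of the action}\label{app:ell}

\begin{lemma}\label{lem:ell}
The function $S$ is locally absolutely continuous on $(0,\infty)$. For almost every $\kappa$, one has $S'(\kappa)\le0$ if $\kappa\ge t$, and $S'(\kappa)=\frac12\Lambda(\kappa)+\ord(1)$ if $\kappa<t$.
\end{lemma}

\begin{proof}
For fixed $\theta$, the integrand of $S$ is absolutely continuous in $\kappa$, with total variation at most $2\Delta$. By Fubini's theorem, $S$ is absolutely continuous, and almost everywhere
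\[
S'(\kappa)=\int_{J}\frac{-W}{\sin\theta\,\sqrt{\Delta^2-W^2}}\,d\theta .
\]
This is non-positive for $\kappa\ge t$, since then $W\ge0$.

Let $\kappa<t$ and $\delta:=\kappa+\Delta-t\neq0$. Define $0<\sigma_1<\sigma_2$ by
\[
\sigma_2-\sigma_1=\eta:=\Delta/t,\qquad \sigma_1\sigma_2=\kappa/t .
\]
Then $\sigma_1<1$ and $\delta=t(\sigma_2-1)(1+\sigma_1)$. With $y=\sin^2\theta$, one has
\[
\Delta^2-W^2=t^2(y-\sigma_1^2)(\sigma_2^2-y)/y,\qquad -W=t(y-\sigma_1\sigma_2)/\sqrt y .
\]
Put $y_1:=\sigma_1^2$, $y_2:=\min(\sigma_2^2,1)$ and $y_3:=\max(\sigma_2^2,1)$. We get
\[
2S'(\kappa)=\int_{y_1}^{y_2}\frac{v(y)\,dy}{\sqrt{(y-y_1)(y_2-y)(y_3-y)}},\qquad v(y):=1-\frac{\sigma_1\sigma_2}{y}.
\]
Since $(y_2-y)/(y_3-y)\le y_2/y_3$ and $y_2y_3=\sigma_2^2$, replacing $v(y)$ by $v(y_2)$ changes the integral by at most
\[
\frac{\sigma_1\sigma_2}{y_2}\sqrt{\frac{y_2}{y_3}}\int_{y_1}^\infty\frac{dy}{y\sqrt{y-y_1}}=\pi .
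\]
What remains equals $2A\,\mathbf K(m)$, where
\[
A:=\frac{v(y_2)}{\sqrt{y_3-y_1}},\qquad m:=\frac{y_2-y_1}{y_3-y_1},\qquad
\mathbf K(m):=\int_0^{\pi/2}\frac{du}{\sqrt{1-m\sin^2u}} .
\]
We have $0\le v(y_2)\le1-\sigma_1$ and $y_3-y_1\ge1-\sigma_1^2$, so $0\le A\le1$. It is classical that $2\mathbf K(m)+\log(1-m)$ is bounded on $[0,1)$. Hence
\begin{equation}\label{AL}
2S'(\kappa)=AL+\ord(1),\qquad L:=\log\frac{y_3-y_1}{y_3-y_2} .
\end{equation}

It remains to compare $AL$ with $\Lambda(\kappa)$. Let $\zeta:=\sigma_2-1$ and $\rho:=|\zeta|/\eta$. Then $\rho\le|\delta|/\Delta\le2\rho$ and $y_3-y_2=|\zeta|(1+\sigma_2)$.

If $\rho\ge\frac14$, then $\Lambda(\kappa)\le\log4$. Also $y_2-y_1\le2\eta$, so $0\le L\le\log9$. Both quantities are bounded.

If $\rho<\frac14$, then $1>1-\sigma_1=\eta-\zeta\ge\frac34\eta$, so $\eta<\frac43$ and $|\zeta|\le\frac43\rho<\frac13$. For either sign of $\zeta$, one finds
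\begin{gather*}
v(y_2)=\eta\,(1+\ord(\rho)),\qquad y_3-y_1=\eta(1+\sigma_1)(1+\ord(\rho)),\\
\frac{\Delta+2\kappa}{t}=\eta+2\sigma_1\sigma_2=(1+\sigma_1)(1+\ord(\rho)),
\end{gather*}
where the factors $1+\ord(\rho)$ are bounded away from zero. Therefore
\[
A=\sqrt{\frac{\Delta}{\Delta+2\kappa}}+\ord(\rho),\qquad
L=\log\frac1\rho+\ord(1)=\log^+\frac{\Delta}{|\delta|}+\ord(1).
\]
As $\rho\log(1/\rho)$ is bounded, $AL=\Lambda(\kappa)+\ord(1)$. The lemma follows from \eqref{AL}.
\end{proof}

\section{Gaps in the spectrum of the full operator}\label{app:gap}

The following bound is an application of the Thomas--Reiche--Kuhn sum rule. For the use of such identities to bound spectral gaps, see Harrell and Stubbe \cite{HS}.

\begin{lemma}\label{lem:gap}
Let $E_1\le E_2\le\cdots$ be the eigenvalues of $P$, repeated according to multiplicity. Then $E_{l+1}-E_l\le1$ for every $l\ge1$.
\end{lemma}

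\begin{proof}
Let $(u_j)$ be a corresponding orthonormal basis of eigenfunctions. They are Schwartz functions, because $P$ is globally elliptic. Since $V_1''=V_2''=1$,
\[
[P,x]=-iD_x,\qquad [x,[P,x]]=[D_x,[P,D_x]]=1 .
\]
For $G=x$ and for $G=D_x$, it follows that $\sum_k(E_k-E_j)|\langle Gu_j,u_k\rangle|^2=\frac12$. Moreover $|\langle D_xu_j,u_k\rangle|=|E_k-E_j|\,|\langle xu_j,u_k\rangle|$. We sum both identities over $j\le l$. The terms with $k\le l$ cancel by antisymmetry, and we obtain
\[
\sum_{j\le l<k}(E_k-E_j)\,|\langle xu_j,u_k\rangle|^2=\frac l2=\sum_{j\le l<k}(E_k-E_j)^3\,|\langle xu_j,u_k\rangle|^2 .
\]
The right-hand side is at least $(E_{l+1}-E_l)^2$ times the left-hand side, which proves the lemma.
\end{proof}

\end{document}
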